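\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\rel}{Rel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RK}{\mathcal{K}}
\newcommand{\CD}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gram}{\mathscr{G}}
\newcommand{\frameop}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}{\mathfrak{m}}
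\newcommand{\eps}{\varepsilon}

\title{Dual molecules near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 43A07, 43A15, 46E22}

\begin{document}

\begin{abstract}
Romero, van Velthoven and Voigtlaender proved that sufficiently dense families of localized reproducing kernels on a locally compact group have dual frames of molecules. We show that the oversampling can be made arbitrarily small, without using spectral invariance. This holds for arbitrary submultiplicative weights on groups of subexponential growth, on connected unimodular amenable Lie groups, and on polycyclic groups, at the price of a loss of decay that is independent of the redundancy. In fact, every frame of reproducing kernels acquires dual molecules once a set of arbitrarily small density is added. Some loss is necessary: without it, the required redundancy is unbounded on every finitely generated amenable group that is not virtually nilpotent.
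\end{abstract}

\maketitle

\section{Introduction}

Let $g\in L^2(\R^d)$ be a unit vector and let $\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$ for $z=(x,\xi)\in\R^{2d}$. A \emph{Gabor expansion} replaces the inversion formula $f=\int\langle f,\pi(z)g\rangle\,\pi(z)g\,dz$ by a series
\begin{equation}\label{eq:gabor}
 f=\sum_{\lambda\in\Lambda}\langle f,\pi(\lambda)g\rangle\,f_\lambda,\qquad f\in L^2(\R^d).
\end{equation}
One would like \eqref{eq:gabor} to be \emph{economical}, in that the density of $\Lambda$ is close to the critical value $1$, and \emph{local}, in that $f_\lambda$ is concentrated near $\lambda$ about as well as $\pi(\lambda)g$ is. For polynomial decay the two demands are compatible, because Wiener's lemma passes such decay on to the canonical dual of any frame \cite{Gr04}. For exponential decay, Wiener's lemma fails. The canonical dual still decays exponentially \cite{Ja90}, but the rate that one obtains degenerates with the ratio of the frame bounds.

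The same question can be asked for a reproducing kernel Hilbert space (RKHS) $\RK\subset L^2(G)$ on a locally compact group $G$, where Wiener's lemma may fail even without weights. The main theorem of Romero, van Velthoven and Voigtlaender \cite[Theorem~1.1]{RVV} states that locality can always be obtained by oversampling: if the reproducing kernel $k$ is localized, then for every sufficiently dense relatively separated $\Lambda\subset G$,
\begin{equation}\label{eq:expansion}
 f=\sum_{\lambda\in\Lambda}f(\lambda)\,h_\lambda=\sum_{\lambda\in\Lambda}\langle f,h_\lambda\rangle\,k_\lambda\qquad\text{for all } f\in\RK,
\end{equation}
where $k_\lambda=k(\cdot,\lambda)$ and the $h_\lambda$ are molecules. The proof needs an almost tight frame, and the amount of oversampling depends on the whole envelope of $k$. This article determines how much oversampling is really needed, for a large class of groups.

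\subsection{Main results}

\subsubsection{Sampling and frames in RKHS}

Given an admissible weight $w$, a family $(h_\lambda)_{\lambda\in\Lambda}$ in $\RK$ with relatively separated index set is a system of \emph{$w$-molecules} if
\[
 |h_\lambda(x)|\le\min\{\Psi(\lambda^{-1}x),\Psi(x^{-1}\lambda)\},\qquad \lambda\in\Lambda,\ x\in G,
\]
for some $\Psi$ in the amalgam space $\W_w(G)$. This space and the kernel conditions (BD), (LOC) and (WUC) are those of \cite{RVV}; they are recalled in Section~\ref{sec:prelim}. We write $D^\pm$ for the upper and lower Beurling densities of a set or a measure, and $\delta_\Lambda$ for the counting measure of $\Lambda$. The critical density is that of the measure
\[
 d\kappa(x)=k(x,x)\,dx .
\]
Indeed, frames $(k_\lambda)_{\lambda\in\Lambda}$ satisfy $D^-(\delta_\Lambda-\kappa)\ge0$, and Riesz sequences satisfy $D^+(\delta_\Lambda-\kappa)\le0$; see Proposition~\ref{prop:necessary}.

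\begin{theorem}\label{thm:subexp}
Let $w$ and $u$ be admissible weights on $G$, where $u$ is symmetric and
\begin{equation}\label{eq:u}
 \int_G u(x)^{-s}\,dx<\infty\qquad\text{for all } s>0.
\end{equation}
Let $\RK\subset L^2(G)$ be a RKHS satisfying (LOC) and (WUC) for the weight $uw$. Then the following hold for every $\eps>0$:
\begin{enumerate}
\item If $\Lambda_0$ is relatively separated and $(k_\lambda)_{\lambda\in\Lambda_0}$ is a frame for $\RK$, then there is $\Lambda\supset\Lambda_0$ with $D^+(\Lambda\setminus\Lambda_0)\le\eps$ such that $(k_\lambda)_{\lambda\in\Lambda}$ has a dual frame of $w$-molecules.
\item There is a frame $(k_\lambda)_{\lambda\in\Lambda}$ with a dual frame of $w$-molecules and $D^+(\delta_\Lambda-\kappa)\le\eps$. In particular,
\[
 D^\pm(\kappa)\le D^\pm(\Lambda)\le D^\pm(\kappa)+\eps .
\]
\end{enumerate}
\end{theorem}

No growth condition is imposed on $w$. If $G$ is compactly generated with word length $\ell$ and has subexponential growth, then $u=e^{\eta\ell}$ satisfies \eqref{eq:u} for every $\eta>0$. If $G$ has polynomial growth, one can take $u=\exp(\log^2(e+\ell))$. Thus the dual frame can have any exponential decay rate below that of the kernel, however small the redundancy. To our knowledge, this is new even for Gabor frames; see Corollary~\ref{cor:gabor}.

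The second theorem covers groups of exponential growth.

\begin{theorem}\label{thm:exp}
Let $G$ be a connected unimodular amenable Lie group, a polycyclic group, or any other compactly generated unimodular group with controlled F\o lner pairs. There is a constant $C_G$ with the following property: If $b\ge0$ and $\RK\subset L^2(G)$ is a RKHS satisfying (LOC) and (WUC) for the weight $e^{C_G(b+1)\ell}$, then assertions (i) and (ii) of Theorem~\ref{thm:subexp} hold for $w=e^{b\ell}$ and every $\eps>0$.
\end{theorem}

Every admissible weight is dominated by a multiple of some $e^{b\ell}$. Note that the decay required of the kernel does not depend on $\eps$.

\subsubsection{Interpolation and Riesz sequences}

The separation hypothesis in \cite[Theorem~1.2]{RVV} can be relaxed in the same way.

\begin{theorem}\label{thm:riesz}
Under the assumptions of Theorem~\ref{thm:subexp} or of Theorem~\ref{thm:exp}, the following hold for every $\eps>0$:
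\begin{enumerate}
\item If $\Lambda_0$ is relatively separated and $(k_\lambda)_{\lambda\in\Lambda_0}$ is a Riesz sequence, then there are $\Lambda\subset\Lambda_0$ with $D^+(\Lambda_0\setminus\Lambda)\le\eps$ and $w$-molecules $(h_\lambda)_{\lambda\in\Lambda}$ such that $h_\lambda(\lambda')=\delta_{\lambda,\lambda'}$ for all $\lambda,\lambda'\in\Lambda$.
\item There is a Riesz sequence $(k_\lambda)_{\lambda\in\Lambda}$ with such a biorthogonal system of $w$-molecules and $D^-(\delta_\Lambda-\kappa)\ge-\eps$.
\end{enumerate}
\end{theorem}

The dual systems in these three theorems need not be the canonical ones.

\subsubsection{The loss of decay}

In \cite{RVV}, the kernel and the molecules are measured by the same weight. It is natural to hope that this remains possible near the critical density on all unimodular amenable groups. This is false. Recall that a group is \emph{ICC} if every conjugacy class other than $\{e\}$ is infinite.

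\begin{theorem}\label{thm:counter}
Let $G$ be a countable amenable group with a nontrivial ICC quotient, and let $\beta\in(0,1)$. There is a RKHS $\RK\subset\ell^2(G)$ satisfying (BD), (LOC) and (WUC) for $w=1$, with $D^+(\kappa)\le\beta$, such that every frame $(k_\lambda)_{\lambda\in\Lambda}$ with a dual frame of $1$-molecules satisfies $D^-(\Lambda)\ge1-\beta$.
\end{theorem}

Hence, if no decay may be lost, ``sufficiently dense'' in \cite[Theorem~1.1]{RVV} cannot be replaced by any fixed multiple of the critical density. A finitely generated group has a nontrivial ICC quotient unless it is virtually nilpotent \cite{DM56}, so the theorem applies to groups of intermediate growth and to polycyclic groups of exponential growth. Together with known results, it settles the unweighted problem on discrete groups.

\begin{corollary}\label{cor:dichotomy}
Let $G$ be a countably infinite amenable group and let $w=1$. Assertion (ii) of Theorem~\ref{thm:subexp} holds for all $\eps>0$ and all RKHS $\RK\subset\ell^2(G)$ satisfying (LOC) for $w$ if and only if $G$ has no nontrivial ICC quotient.
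\end{corollary}

\subsection{Technical overview and related work}

\subsubsection{Frames near the critical density}

Frames and Riesz sequences near the critical density were constructed for localized Gabor systems in \cite{BCL11,CP12}, and for RKHS on doubling spaces by Bownik and van Velthoven \cite{BV25,BV26}. The necessary density conditions go back, in this generality, to \cite{FGHKR}. Where spectral invariance is available, as for polynomial weights on $\R^d$, these results give dual molecules with no loss of decay. Our theorems are aimed at the remaining cases, for which the results of \cite{RVV} and their extension in \cite{VV22} need oversampling.

\subsubsection{Left inverses after a sparse deletion}

Our substitute for spectral invariance is Theorem~\ref{thm:matrix}: a positive invertible convolution-dominated matrix has a convolution-dominated left inverse once a sparse set of columns is deleted. As in the method of Combes and Thomas \cite{CT73}, we obtain decay by conjugating with a weight. For large weights, the conjugated matrix has very small singular values. We turn the weight on gradually while deleting columns at random, so that a small negative moment of the singular values stays under control. The distribution of the deleted set does not depend on the weight, and so one random set serves all translates of the weight. The use of fractional moments is borrowed from Aizenman and Molchanov \cite{AM93}, and the random deletion was suggested by Karger's sampling theorem for matroids \cite{Ka98}.

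Two auxiliary steps are variants of known results, and are proved here for completeness. Lemma~\ref{lem:partition} is a weak form of quasi-tiling \cite{OW87}, and Proposition~\ref{prop:select} is a form of restricted invertibility \cite{BT87,SS12,CP12}.

\subsubsection{ICC groups}

Omland \cite{Om26} recently proved that Wiener's lemma fails on every nontrivial ICC group. Theorem~\ref{thm:counter} requires a failure that survives every choice of $\Lambda$. Its proof uses a version of the switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}.

\subsubsection{Limitations}

We only treat unimodular amenable groups. Some restriction of this kind is to be expected, since the critical density for the Bergman spaces $A^p$ of the disk depends on $p$ \cite{Se93}. We do not know whether the factor $u$ is needed for exponential weights on groups of polynomial growth, nor whether Theorem~\ref{thm:exp} extends to all compactly generated unimodular amenable groups.

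\subsection{Structure of the article}

Section~\ref{sec:prelim} collects definitions and reduces Theorems~\ref{thm:subexp} and~\ref{thm:exp} to a common condition on a pair of weights. Section~\ref{sec:matrices} contains the results on matrices, which are applied to frames in Section~\ref{sec:frames} and to Riesz sequences in Section~\ref{sec:riesz}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}, and Section~\ref{sec:examples} gives examples. Routine estimates are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $G$ is a noncompact, $\sigma$-compact, locally compact group, $|M|$ is the Haar measure of $M\subset G$, and $Q$ is a fixed symmetric, open, relatively compact unit neighborhood. We assume that $G$ is unimodular and fix a \emph{F\o lner sequence}, that is, relatively compact measurable sets $F_n$ of positive measure such that
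\[
 |\partial_KF_n|/|F_n|\to0,\qquad\text{where }\partial_KF:=FK\cap F^cK,
\]
for every open, relatively compact unit neighborhood $K$. Lemma~\ref{lem:compatible} shows that these assumptions follow from those of Theorems~\ref{thm:subexp} and~\ref{thm:exp}.

As in \cite{RVV}, index sets may have repetitions. A family $\Lambda$ is \emph{relatively separated} if $\rel(\Lambda):=\sup_x\#(\Lambda\cap xQ)<\infty$. In that case,
\begin{equation}\label{eq:count}
 \#(\Lambda\cap xM)\le\rel(\Lambda)\,|MQ|/|Q|\qquad\text{for } x\in G,\ M\subset G .
\end{equation}
For a matrix $A$, we write $A_{S,T}$ for the submatrix with rows $S$ and columns $T$, and $A_S:=A_{S,S}$.

\subsection{Envelopes, matrices and molecules}\label{sub:envelopes}

A weight $w:G\to[1,\infty)$ is \emph{admissible} if it is measurable and submultiplicative; it is then locally bounded. It is \emph{symmetric} if $w=w^\vee$, where $w^\vee(x)=w(x^{-1})$. For $\Phi:G\to\CC$, let
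\[
 M\Phi(x):=\sup_{y\in QxQ}|\Phi(y)|,\qquad \|\Phi\|_{\W_w}:=\int_GM\Phi(x)\,w(x)\,dx .
\]
The function $M\Phi$ is lower semicontinuous, and $\|\Phi\|_{\W_w}\asymp\|w\Phi\|_{\W_1}$. The space $\W_w(G)$ consists of the continuous functions of finite norm. Continuity is immaterial for envelopes, by the first part of the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:envelope}
Let $\Phi:G\to[0,\infty)$.
\begin{enumerate}
\item If $\|\Phi\|_{\W_w}<\infty$, then $\Phi$ has a continuous majorant of norm at most $C_{w,Q}\|\Phi\|_{\W_w}$.
\item If $D\subset G$ is relatively compact and $\Psi(x):=\sup_{d\in D}\Phi(dx)$, then $\|\Psi\|_{\W_1}\le C_Q\,|QDQ|\,\|\Phi\|_{\W_1}$.
\end{enumerate}
\end{lemma}

The conditions of \cite{RVV} on the kernel $k$ of a separable RKHS $\RK\subset L^2(G)$, for an admissible weight $w$, are as follows.
\begin{itemize}[leftmargin=4.5em]
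\item[(BD)] The function $x\mapsto k(x,x)$ is bounded above and away from zero.
\item[(LOC)] There is $\Theta\in\W_w(G)$ with $|k(x,y)|\le\Theta(y^{-1}x)$ for all $x,y\in G$.
\item[(WUC)] There are $0\le\Theta'\in\W_w(G)$ and $\eta:G\to[0,\infty)$, with $\eta(x)\to0$ as $x\to e$, such that for all $f\in\RK$ and $x,y\in G$,
\[
 \big||f(x)|^2-|f(y)|^2\big|\le\eta(y^{-1}x)\int_G|f(z)|^2\,\Theta'(z^{-1}y)\,dz .
\]
\end{itemize}
Our starting point is the following result.

\begin{theorem}[{\cite[Theorems~1.1 and~1.4]{RVV}}]\label{thm:RVV}
Let $\RK$ satisfy (LOC) and (WUC) for an admissible weight $v$.
\begin{enumerate}
\item There is a compact unit neighborhood $U$ such that $(k_\omega)_{\omega\in\Omega}$ has a dual frame of $v$-molecules whenever $\Omega$ is relatively separated and $\Omega U=G$.
\item There is a relatively separated $\Omega$ such that $(k_\omega)_{\omega\in\Omega}$ is a frame whose canonical dual consists of $v$-molecules.
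\end{enumerate}
\end{theorem}

An envelope $\Psi$ of a kernel or of a system of molecules may be replaced by $\min\{\Psi,\Psi^\vee\}$. Since $G$ is unimodular, (LOC) and the molecule property are therefore the same for $w$ and for $\max\{w,w^\vee\}$. As (WUC) will be used only through Theorem~\ref{thm:RVV}, \emph{we may assume that all weights are symmetric}.

For a matrix $A$ whose rows and columns are indexed by relatively separated families, let
\[
 \|A\|_{\CD_w}:=\inf\big\{\|\Phi\|_{\W_w}:|A(x,y)|\le\Phi(x^{-1}y)\text{ for all }x,y\big\},
\]
and write $A\in\CD_w$ if this is finite. For symmetric $w$, this norm is equivalent to the one in \cite{RVV}. We use the following facts from \cite[Section~4]{RVV}. The spaces $\CD_w$ are complete, and $\|AB\|_{\CD_w}\lesssim\|A\|_{\CD_w}\|B\|_{\CD_w}$. The absolute row and column sums of $A$, and hence its norm on $\ell^2$, are $\lesssim\|A\|_{\CD_1}$. The constants depend on the index sets only through $\rel(\cdot)$. Systems of molecules are Bessel sequences. If $(g_y)_y$ are $w$-molecules and $A\in\CD_w$, then $(\sum_yA(x,y)g_y)_x$ are $w$-molecules.

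\subsection{Densities and partitions}

For a real measure $\nu$ on $G$, let
\[
 D^+(\nu):=\limsup_{n\to\infty}\sup_{x\in G}\frac{\nu(xF_n)}{|F_n|},\qquad D^-(\nu):=-D^+(-\nu),
\]
and $D^\pm(\Lambda):=D^\pm(\delta_\Lambda)$. A function $a$ on a family $\Omega$ is identified with $\sum_\omega a(\omega)\delta_\omega$. The functional $D^+$ is subadditive. By a \emph{system of blocks} in $\Omega$ we mean a collection of disjoint subsets, each contained in a left translate of one fixed compact set. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:partition}
Let $\Omega$ be relatively separated and $\theta>0$.
\begin{enumerate}
\item Let $(P_j)$ be a system of blocks. If $a:\Omega\to\R$ is bounded, vanishes outside $\bigcup_jP_j$, and satisfies $\sum_{\omega\in P_j}a(\omega)\le0$ for all $j$, then $D^+(a)\le0$.
\item If $F$ is relatively compact, $|F|>0$, and $\#(\Omega\cap gF)\le\theta|F|$ for all $g\in G$, then $D^+(\Omega)\le\theta$.
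\item For every relatively compact $K\subset G$, there is a system of blocks $(P_j)$ with $D^+(\Omega\setminus\bigcup_jP_j)\le\theta$ such that $x^{-1}y\notin K$ whenever $x$ and $y$ lie in different blocks.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:trace}
If $(g_\lambda)_{\lambda\in\Lambda}$ and $(h_\lambda)_{\lambda\in\Lambda}$ are systems of $1$-molecules, then
\[
 \sup_{x\in G}\Big|\sum_{\lambda\in\Lambda\cap xF_n}\langle g_\lambda,h_\lambda\rangle-\int_{xF_n}\sum_{\lambda\in\Lambda}g_\lambda(y)\overline{h_\lambda(y)}\,dy\Big|=o(|F_n|).
\]
\end{lemma}

The familiar necessary density conditions (cf.\ \cite{FGHKR}) take the following form.

\begin{proposition}\label{prop:necessary}
Let $\RK$ satisfy (LOC) and let $\Lambda$ be relatively separated. If $(k_\lambda)_{\lambda\in\Lambda}$ is a frame, then $D^-(\delta_\Lambda-\kappa)\ge0$. If it is a Riesz sequence, then $D^+(\delta_\Lambda-\kappa)\le0$.
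\end{proposition}

\begin{proof}
Let $\frameop$ be the frame operator, $\gram\in\CD_1$ the Gramian, and $b$ a Bessel bound. For each $m$, the vectors $g_\lambda:=b^{-1}\sum_{i<m}(I-\frameop/b)^ik_\lambda$ are $1$-molecules, since they arise from $(k_\lambda)$ through a polynomial in $\gram$. Moreover,
\[
 \langle g_\lambda,k_\lambda\rangle=1-(I-\gram/b)^m(\lambda,\lambda),\qquad
 \sum_\lambda g_\lambda(y)\overline{k_\lambda(y)}=k(y,y)-\langle(I-\frameop/b)^mk_y,k_y\rangle .
\]
Both subtracted terms are nonnegative. As $m\to\infty$, the second tends to zero uniformly for a frame, and the first does so for a Riesz sequence. Now apply Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Compatible weights}

\begin{definition}
A pair $(v,w)$ of symmetric admissible weights with $w\le v$ is \emph{compatible} if, for all $s,\eta>0$, there are relatively compact measurable sets $X\subset Y$ with $|X|>0$, a function $\varphi:G\to\R$ and a number $q>0$ such that
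\begin{gather}
 e^{|\varphi(y)-\varphi(z)|}\le v(y^{-1}z)\qquad\text{for all } y,z\in G,\label{eq:C1}\\
 w(x^{-1}z)\,e^{\varphi(z)-\varphi(x)}\le q\qquad\text{for all } x\in X,\ z\notin Y,\label{eq:C2}\\
 q\cdot|QY^{-1}YQ|^2\cdot(|Y|/|X|)^s\le\eta.\label{eq:C3}
\end{gather}
\end{definition}

Suppose that $G$ is generated by a compact symmetric unit neighborhood $V$, with word length $\ell$. Then $G$ has \emph{controlled F\o lner pairs} if there are $C\in\mathbb N$ and compact sets $X_n$ of positive measure with
\begin{equation}\label{eq:pairs}
 X_n\subset V^{Cn}\qquad\text{and}\qquad|X_nV^n|\le C|X_n|\qquad\text{for all } n\in\mathbb N .
\end{equation}
Tessera \cite[Definition~4.8 and Section~5]{Te11} proved that connected amenable Lie groups, polycyclic groups, solvable Baumslag--Solitar groups and the groups $F\wr\mathbb Z$ with $F$ finite have such pairs. His convention differs from \eqref{eq:pairs} by an inversion, which is harmless for unimodular groups.

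\begin{lemma}\label{lem:compatible}
Under the assumptions of Theorem~\ref{thm:subexp} or of Theorem~\ref{thm:exp}, the group $G$ is unimodular and has a F\o lner sequence. In the first case, $(uw,w)$ is compatible. In the second case, there is $C_G$ such that $(e^{C_G(b+1)\ell},e^{b\ell})$ is compatible for all $b\ge0$.
\end{lemma}

\begin{proof}
In the first case, let $Y_t:=\{u\le t\}$. By \eqref{eq:u}, $|Y_t|\le t^{o(1)}$ as $t\to\infty$. For each relatively compact $K$ there is $m\ge1$ such that $Y_tK^{\pm1}\subset Y_{mt}$ for all $t$. In particular, a maximal disjoint family of sets $yQ$ with $y\in Y_t$ is finite, so $Y_t$ is relatively compact. The modular function satisfies $\Delta(x)^n|Q|=|Qx^n|\le|Y_{Cu(x)^n}|\le e^{o(n)}$ for every $x$, so $G$ is unimodular. Further, $\partial_KY_t\subset Y_{mt}\setminus Y_{t/m}$, and $\liminf_{t\to\infty}|Y_{mt}|/|Y_{t/m}|=1$, since otherwise $|Y_t|$ would grow like a positive power of $t$. Hence suitable sets $Y_{t_n}$ form a F\o lner sequence.

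Take $X=Q$, $Y=Y_t$ and $\varphi=-\log(uw)$. Then \eqref{eq:C1} holds by submultiplicativity, and the left side of \eqref{eq:C2} is at most $u(x)w(x)^2/u(z)\le C/t=:q$. Since $QY^{-1}YQ\subset Y_{C't^2}$, the left side of \eqref{eq:C3} is at most $t^{-1+o(1)}$.

In the second case, fix $m$. By \eqref{eq:pairs} and the pigeonhole principle, for large $n$ there is $j$ such that $|X_nV^{j+m}|/|X_nV^{j-m}|$ is as close to $1$ as we wish. For $K\subset V^m$ we have $\partial_K(X_nV^j)\subset X_nV^{j+m}\setminus X_nV^{j-m}$, which yields a F\o lner sequence.

Let $v=e^{a\ell}$ with $a\ge b$. Take $X=X_n$, $Y=X_nV^n$ and $\varphi=-a\,d$, where $d(z):=\min_{x\in X}\ell(x^{-1}z)$. Then \eqref{eq:C1} holds. If $x\in X$ and $z\notin Y$, then $d(z)>n$ and $\ell(x^{-1}z)\le2Cn+d(z)$. So \eqref{eq:C2} holds with $q=e^{((2C+1)b-a)n}$. Finally, $|Y|/|X|\le C$ and $|QY^{-1}YQ|\le e^{C'n}$. Hence \eqref{eq:C3} holds for large $n$ as soon as $a>(2C+1)b+2C'$.
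\end{proof}

\section{Convolution-dominated matrices}\label{sec:matrices}

\subsection{A fractional moment estimate}

The following finite-dimensional estimate is the core of the argument.

\begin{lemma}\label{lem:moment}
Given $0<c\le L$ and $p\in(0,1)$, there are $\alpha\in(0,1)$ and $C_0>0$ with the following property. Let $J$ be a finite set, $A\in\CC^{J\times J}$ Hermitian, and $\varphi\in\R^J$, with
\[
 A\ge cI\qquad\text{and}\qquad\max_j\sum_ie^{|\varphi_i-\varphi_j|}|A_{ij}|\le L .
\]
Let $b_j$ be the columns of $B=(e^{\varphi_i-\varphi_j}A_{ij})$, and put $d_j(T):=\dist(b_j,\Span\{b_i:i\in T\setminus\{j\}\})$. If $T\subset J$ contains each index independently with probability $e^{-p}$, then
\[
 \EE\sum_{j\in T}d_j(T)^{-2\alpha}\le C_0\,\#J .
\]
\end{lemma}

\begin{proof}
Let $\alpha:=pc^2/(8L^2)$. The proof has three steps.

\smallskip
\textbf{Step 1.} \emph{(Deleting one column.)} Let $\gram$ be positive definite, and let $\gram_0$ arise from it by deleting row and column $j$. We claim that
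\begin{equation}\label{eq:delete}
 \tr\gram^{-\alpha}-\tr\gram_0^{-\alpha}\ge\big((\gram^{-1})_{jj}\big)^\alpha\ge(\gram^{-\alpha})_{jj}.
\end{equation}
The second inequality is Jensen's. By block inversion, $\gram^{-1}=N+\xi\xi^*$, where $N=\gram_0^{-1}\oplus0$ and $|\xi_j|^2=(\gram^{-1})_{jj}$. For $\tau>0$, it follows that
\[
 \frac{\det(I+\gram^{-1}/\tau)}{\det(I+N/\tau)}=1+\xi^*(N+\tau I)^{-1}\xi\ge1+\frac{|\xi_j|^2}{\tau}.
\]
Taking logarithms and using $x^\alpha=c_\alpha\int_0^\infty\tau^{\alpha-1}\log(1+x/\tau)\,d\tau$ proves the first inequality.

\smallskip
\textbf{Step 2.} \emph{(Turning on the weight.)} For $s\in\R$, let
\[
 B_s:=\big(e^{\min(\varphi_i,s)-\min(\varphi_j,s)}A_{ij}\big).
\]
This matrix is similar to $A$, and its absolute row sums are at most $L$. It equals $A$ for $s\le s_0:=\min\varphi$, and $B$ for $s\ge s_1:=\max\varphi$. Let $\chi=\chi_s$ be the coordinate projection onto $\{i:\varphi_i>s\}$. Then $\chi B_s\chi=\chi A\chi$, and $B_s'=\chi B_s-B_s\chi$ except at finitely many $s$. Let $m_j(s)$ be the absolute sum of column $j$ of $\chi B_s(I-\chi)$. Integrating entry by entry gives
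\begin{equation}\label{eq:integrals}
 \int_\R m_j(s)\,ds=\sum_{i:\,\varphi_i>\varphi_j}|A_{ij}|\,(e^{\varphi_i-\varphi_j}-1)\le L,
 \qquad\int_\R\sum_{i,j}|(B'_s)_{ij}|\,ds\le L\,\#J .
\end{equation}
For $f\in\CC^J$, we have $c\|\chi f\|\le\|\chi B_s\chi f\|\le\|\chi B_sf\|+\|\chi B_s(I-\chi)f\|$. By the Cauchy--Schwarz inequality in each row,
\begin{equation}\label{eq:front}
 c^2\|\chi f\|^2\le2\|\chi B_sf\|^2+2L\sum_jm_j(s)|f(j)|^2 .
\end{equation}

Fix $S\subset J$, and let $\gram_s:=(B_s^*B_s)_S$ and $\Psi_s(S):=\tr\gram_s^{-\alpha}$. Choose an orthonormal basis $(f_n)$ of $\CC^S$ and an orthonormal system $(g_n)$ with $B_sf_n=\sigma_ng_n$ and $\sigma_n>0$. Then
\[
 \partial_s\Psi_s(S)=-2\alpha\sum_n\sigma_n^{-2\alpha-2}\operatorname{Re}\langle B_s'f_n,B_sf_n\rangle .
\]
The terms with $\sigma_n^2>c^2/2$ contribute at most $C_1\sum_n|\langle B_s'f_n,g_n\rangle|\le C_1\sum_{i,j}|(B_s')_{ij}|$, where $C_1=C_1(c,\alpha)$; here we used the inequalities of Cauchy--Schwarz and Bessel. If $\sigma_n^2\le c^2/2$, then $\chi f_n\in\CC^S$ and \eqref{eq:front} give
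\[
 -\operatorname{Re}\langle B_s'f_n,B_sf_n\rangle=\sigma_n^2\|\chi f_n\|^2-\|\chi B_sf_n\|^2\le\frac{2L\sigma_n^2}{c^2}\sum_jm_j(s)|f_n(j)|^2 .
\]
With $r_j(s):=4\alpha Lc^{-2}m_j(s)$, we conclude that
\begin{equation}\label{eq:growth}
 \partial_s\Psi_s(S)\le\sum_{j\in S}r_j(s)\,(\gram_s^{-\alpha})_{jj}+C_1\sum_{i,j}|(B_s')_{ij}|,\qquad s_0<s<s_1 .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{(Random deletion.)} By \eqref{eq:integrals} and the choice of $\alpha$, we have $\int_{s_0}^{s_1}r_j\le p/2$. On $[s_1,s_1+1]$, let $r_j$ be the constant $p-\int_{s_0}^{s_1}r_j\ge p/2$. Take independent exponential random variables $\zeta_j$ of mean one, and let $T_s:=\{j:\zeta_j>\int_{s_0}^sr_j\}$. These sets decrease, and $T:=T_{s_1+1}$ has the distribution in the statement.

The function $F(s):=\EE\,\Psi_s(T_s)$ is a finite sum, and it is affine in each of the probabilities $\exp(-\int_{s_0}^sr_j)$. So it is continuous and piecewise smooth, with
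\[
 F'(s)=\EE\Big[(\partial_s\Psi_s)(T_s)-\sum_{j\in T_s}r_j(s)\big(\Psi_s(T_s)-\Psi_s(T_s\setminus\{j\})\big)\Big].
\]
On $[s_0,s_1]$, the estimates \eqref{eq:delete} and \eqref{eq:growth} yield $F'(s)\le C_1\sum_{i,j}|(B_s')_{ij}|$. Hence $F(s_1)\le(c^{-2\alpha}+C_1L)\,\#J$. On $[s_1,s_1+1]$, we have $B_s=B$, and the inverse of $(B^*B)_S$ has diagonal entries $d_j(S)^{-2}$. By \eqref{eq:delete} and $T\subset T_s$,
\[
 -F'(s)\ge\frac p2\,\EE\sum_{j\in T_s}d_j(T_s)^{-2\alpha}\ge\frac p2\,\EE\sum_{j\in T}d_j(T)^{-2\alpha}.
\]
Since $F\ge0$, the claim follows with $C_0=2(c^{-2\alpha}+C_1L)/p$.
\end{proof}

\subsection{Left inverses after a sparse deletion}

\begin{theorem}\label{thm:matrix}
Let $(v,w)$ be compatible, let $S$ be relatively separated, and let $A\in\CD_v$ be a Hermitian $S\times S$ matrix with $A\ge cI$ for some $c>0$. For every $\eps>0$, there are $S'\subset S$ with $D^+(S\setminus S')\le\eps$ and an $S'\times S$ matrix $A^\dagger\in\CD_w$ such that $A^\dagger A_{S,S'}=I$.
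\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{(Choosing the parameters.)} Choose $\Phi$ with $\|\Phi\|_{\W_1}<\infty$ such that $v(y^{-1}z)|A(y,z)|\le\Phi(y^{-1}z)$. Then $L:=\sup_z\sum_yv(y^{-1}z)|A(y,z)|$ is finite. Fix $p\in(0,1)$ with $p+2pD^+(S)\le\eps$, and take $\alpha$ and $C_0$ from Lemma~\ref{lem:moment}. Let $X,Y,\varphi,q$ satisfy \eqref{eq:C1}--\eqref{eq:C3} for $s=1/(2\alpha)$ and a number $\eta$ to be chosen in Step~3. Define $\delta>0$ by
\[
 C_0\,\delta^{2\alpha}|Y|=p\,|X| .
\]
By Lemma~\ref{lem:partition}(iii) with $K=Y^{-1}Y$, there is a system of blocks that covers $S$ up to a set of upper density at most $p$, and such that each translate $gY$ meets at most one block.

\smallskip
\textbf{Step 2.} \emph{(Choosing $S'$.)} Fix a block $P$, and let $T\subset P$ contain each point independently with probability $e^{-p}$. For $g\in G$, put $\varphi_g:=\varphi(g^{-1}\cdot)$ and
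\[
 B^g:=\big(e^{\varphi_g(y)-\varphi_g(z)}A(y,z)\big)_{y,z\in P\cap gY}.
\]
Call $x\in T$ \emph{good} if there is $g$ with $x\in gX$ such that column $x$ of $B^g$ has distance at least $\delta$ from the span of the other columns indexed by $T\cap gY$. Let $\pi(x)$ be the probability that $x$ lies in $T$ and is not good. By \eqref{eq:C1}, Lemma~\ref{lem:moment} applies to each $B^g$, and Markov's inequality gives
\[
 \sum_{x\in P\cap gX}\pi(x)\le C_0\,\delta^{2\alpha}\,\#(P\cap gY)\qquad\text{for all } g\in G .
\]
Integration over $g$ yields $|X|\sum_{x\in P}\pi(x)\le C_0\delta^{2\alpha}|Y|\,\#P$, that is, $\sum_{x\in P}\pi(x)\le p\,\#P$. Also $\EE\,\#(P\setminus T)\le p\,\#P$. So we can fix $T$ such that all but at most $2p\,\#P$ points of $P$ are good. Do this in every block, and let $S'$ be the set of all good points. By Lemma~\ref{lem:partition}(i), $D^+(S\setminus S')\le p+2pD^+(S)\le\eps$.

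\smallskip
\textbf{Step 3.} \emph{(An approximate left inverse.)} Let $x\in S'$, with $P$, $T$ and $g$ as above. There is a row vector $\xi$ indexed by $P\cap gY$ with $\|\xi\|_2\le\delta^{-1}$ and $(\xi B^g)(z)=\delta_{x,z}$ for $z\in T\cap gY$. Define row $x$ of an $S'\times S$ matrix $H$ by $H(x,y):=\xi(y)e^{\varphi_g(y)-\varphi_g(x)}$ for $y\in P\cap gY$, and by zero elsewhere. The entries of $H$ are bounded and vanish unless $x^{-1}y\in Y^{-1}Y$, so $H\in\CD_w$. We have
\[
 (HA)(x,z)=e^{\varphi_g(z)-\varphi_g(x)}\sum_{y\in P\cap gY}\xi(y)\,e^{\varphi_g(y)-\varphi_g(z)}A(y,z).
\]
Write $HA_{S,S'}=I+R$. Since $S'\cap gY\subset T$, we have $R(x,z)=0$ for $z\in S'\cap gY$. For $z\notin gY$, the estimates \eqref{eq:C1} and \eqref{eq:C2} give
\[
 w(x^{-1}z)|R(x,z)|\le\frac q\delta\sum_{y\in P\cap gY}\Phi(y^{-1}z)\le\frac q\delta\,\#(S\cap gY)\sup_{d\in Y^{-1}Y}\Phi(d\,x^{-1}z).
\]
By \eqref{eq:count}, Lemma~\ref{lem:envelope}(ii) and \eqref{eq:C3},
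\[
 \|R\|_{\CD_w}\lesssim q\,\delta^{-1}|QY^{-1}YQ|^2\le(C_0/p)^s\,\eta ,
\]
with a constant that depends only on $\Phi$, $\rel(S)$, $w$ and $Q$. For small $\eta$, the Neumann series for $(I+R)^{-1}$ thus converges in $\CD_w$, and $A^\dagger:=(I+R)^{-1}H$ is as required.
\end{proof}

\subsection{Invertible submatrices of projections}

\begin{proposition}\label{prop:select}
Let $\Omega$ be relatively separated and let $\Pi\in\CD_1$ be an orthogonal projection on $\ell^2(\Omega)$. For every $\eps>0$, there are $S\subset\Omega$ and $c>0$ such that $\Pi_S\ge cI$ and $D^+(\operatorname{diag}\Pi-\one_S)\le\eps$.
\end{proposition}

\begin{proof}
Let $\gamma\in(0,1)$. We first show that for every $n\times n$ matrix $0\le T\le I$ there is a set $J$ with
\begin{equation}\label{eq:finite}
 T_J\ge\gamma^2I\qquad\text{and}\qquad\#J\ge\tr T-2\gamma n .
\end{equation}
Among all $J$ for which $N:=T_J-\gamma^2I$ is positive definite, including $J=\emptyset$, choose one that maximizes $\gamma^{-\#J}\det N$. Comparison with $J\setminus\{i\}$ gives $(N^{-1})_{ii}\le\gamma^{-1}$ for $i\in J$. Comparison with $J\cup\{j\}$ gives $T_{jj}-\gamma^2-t_j^*N^{-1}t_j\le\gamma$ for $j\notin J$, where $t_j:=T_{J,\{j\}}$. Since $\sum_{j\notin J}t_jt_j^*=(T^2)_J-T_J^2\le T_J(I-T_J)$, we obtain
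\[
 \sum_{j\notin J}(T_{jj}-2\gamma)\le\tr\big((I+\gamma^2N^{-1})(I-T_J)\big)\le\#J-\tr T_J+\gamma\,\#J .
\]
This proves \eqref{eq:finite}.

By dominated convergence, there is a compact $K$ such that the entries $\Pi(x,y)$ with $x^{-1}y\notin K$ have absolute row and column sums at most $\gamma^2/2$. Take blocks $P_j$ from Lemma~\ref{lem:partition}(iii) with $\theta=\gamma$, apply \eqref{eq:finite} to each $\Pi_{P_j}$, and let $S$ be the union of the resulting sets. By Schur's test, $\Pi_S\ge(\gamma^2/2)I$. By Lemma~\ref{lem:partition}(i), $D^+(\operatorname{diag}\Pi-\one_S)\le\gamma+2\gamma D^+(\Omega)$, which is at most $\eps$ for small $\gamma$.
\end{proof}

\section{Dual frames of molecules}\label{sec:frames}

In this section and the next, $(v,w)$ is the compatible pair from Lemma~\ref{lem:compatible}. Thus $\RK$ satisfies (LOC) and the conclusions of Theorem~\ref{thm:RVV} for the weight $v$.

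If $(k_\omega)_{\omega\in\Omega}$ has a dual frame of $v$-molecules $(g_\omega)_{\omega\in\Omega}$, we let
\begin{equation}\label{eq:Pi}
 \Pi:=\big(g_{\omega'}(\omega)\big)_{\omega,\omega'\in\Omega}\in\CD_v\qquad\text{and}\qquad N:=I-\Pi .
\end{equation}
Then $N(f|_\Omega)=0$ for all $f\in\RK$. Since $\sum_\omega g_\omega(y)\overline{k_\omega(y)}=k(y,y)$, Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:diag}
 \sup_{x\in G}\big|(\operatorname{diag}\Pi-\kappa)(xF_n)\big|=o(|F_n|).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:subexp} and~\ref{thm:exp}]
(i) Adjoin to $\Lambda_0$ a relatively separated set whose translates of $U$ cover $G$, with $U$ as in Theorem~\ref{thm:RVV}(i). For the resulting family $\Omega$, define $N$ by \eqref{eq:Pi}, and put $S:=\Omega\setminus\Lambda_0$.

We claim that $N$ is bounded below on $\ell^2(S)$. For $a\in\ell^2(S)$, let $f:=\sum_{\omega\in S}a_\omega g_\omega$. Then $Na=a-f|_\Omega$, and so $f|_{\Lambda_0}=-(Na)|_{\Lambda_0}$. The lower frame bound for $\Lambda_0$ gives $\|f\|\lesssim\|Na\|$, whence $\|a\|\le\|Na\|+\|f|_\Omega\|\lesssim\|Na\|$.

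Theorem~\ref{thm:matrix} therefore applies to $A:=(N^*N)_S$ and provides $S'$ and $A^\dagger$. Let $\Lambda:=\Omega\setminus S'$, so that $\Lambda\setminus\Lambda_0=S\setminus S'$ has upper density at most $\eps$. For $f\in\RK$, restrict the identity $N^*N(f|_\Omega)=0$ to $S$ and apply $A^\dagger$. This gives
\[
 f|_{S'}=Z(f|_\Lambda),\qquad\text{where } Z:=-A^\dagger(N^*N)_{S,\Lambda}\in\CD_w .
\]
The functions $h_\lambda:=g_\lambda+\sum_{x\in S'}Z(x,\lambda)\,g_x$, $\lambda\in\Lambda$, are $w$-molecules, and
\[
 f=\sum_{\omega\in\Omega}f(\omega)\,g_\omega=\sum_{\lambda\in\Lambda}f(\lambda)\,h_\lambda .
\]
Both $(k_\lambda)$ and $(h_\lambda)$ are Bessel sequences, so they are dual frames, and \eqref{eq:expansion} holds with unconditional convergence.

(ii) Take $\Omega$ and the canonical dual frame from Theorem~\ref{thm:RVV}(ii). Then $\Pi$ and $N$ are orthogonal projections. Apply Proposition~\ref{prop:select} to $N$ and $\eps/2$, and put $\Lambda_0:=\Omega\setminus S$. For $f\in\RK$,
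\[
 c^{1/2}\|f|_S\|\le\|N(f|_S)\|=\|N(f|_{\Lambda_0})\|\le\|f|_{\Lambda_0}\| .
\]
Hence $\|f\|\lesssim\|f|_\Omega\|\lesssim\|f|_{\Lambda_0}\|$, and $(k_\lambda)_{\lambda\in\Lambda_0}$ is a frame. Since $\one_{\Lambda_0}-\operatorname{diag}\Pi=\operatorname{diag}N-\one_S$, it follows from \eqref{eq:diag} that $D^+(\delta_{\Lambda_0}-\kappa)\le\eps/2$. Now apply (i) with $\eps/2$. The lower bounds for $D^\pm(\Lambda)$ follow from Proposition~\ref{prop:necessary}.
\end{proof}

\section{Dual Riesz sequences of molecules}\label{sec:riesz}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
(i) Apply Theorem~\ref{thm:matrix} to the Gramian $A=(k(x,y))_{x,y\in\Lambda_0}$, and let $\Lambda:=S'$. The functions $h_\lambda:=\sum_{y\in\Lambda_0}\overline{A^\dagger(\lambda,y)}\,k_y$ are $w$-molecules, and $h_\lambda(\lambda')=\overline{(A^\dagger A)(\lambda,\lambda')}=\delta_{\lambda,\lambda'}$ for $\lambda,\lambda'\in\Lambda$.

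(ii) Take $\Omega$ from Theorem~\ref{thm:RVV}(ii), with lower frame bound $a>0$ and Gramian $\gram$. The orthogonal projection $\Pi$ in \eqref{eq:Pi} satisfies $\gram\ge a\Pi$. Proposition~\ref{prop:select} and \eqref{eq:diag} provide $\Lambda_0\subset\Omega$ with $\gram_{\Lambda_0}\ge ac\,I$ and $D^+(\kappa-\delta_{\Lambda_0})\le\eps/2$. Now apply (i) with $\eps/2$.
\end{proof}

\section{Necessity of a loss of decay}\label{sec:counter}

In this section, $G$ is a countable amenable group with counting measure, and $Q=\{e\}$. Thus $\|A\|_{\CD_1}=\sum_g\sup_x|A(x,xg)|$. Let $G_0$ be a normal subgroup such that $\bar G:=G/G_0$ is ICC and nontrivial, and hence infinite. A bar denotes the image in $\bar G$. For $f:G\to\CC$, let
\[
 \|f\|_*:=\sup_{x\in G}\sum_{y\in xG_0}|f(y)| .
\]
The right translations $R_gf=f(\cdot\,g)$ preserve this norm, so $\|Af\|_*\le\|A\|_{\CD_1}\|f\|_*$. We will construct an orthogonal projection in $\CD_1$ that is not bounded below for $\|\cdot\|_*$ on any set of upper density greater than $\beta$.

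\subsection{Switching sets}

A \emph{mean} $\mean$ will be a right-invariant mean on $G$. We need finite sets whose translates are almost disjoint, but which still have good recurrence properties.

\begin{lemma}\label{lem:switch}
Let $E\subset G$ be finite and symmetric with $e\in E$, and let $\tau\in(0,1)$. For all large $n$, there is $H\subset G$ with $\#H=\binom n2$ and the following properties:
\begin{enumerate}
\item The map $(x,h,\gamma)\mapsto x\bar h\gamma$ is injective on $\bar E\times H\times\bar E$ and omits the identity.
\item For $z\in\bar G$ and $\gamma\in\bar E$, we have $\#(z\bar H^{-1}\cap\bar H\gamma)\le3n$. If $z\ne e$, then also $\#(z\bar H\cap\bar H\gamma)\le4n$.
\item For every mean $\mean$ and every $S\subset G$, the set
\[
 \big\{y\in S:\ \#(xH\cap S)\ge\tfrac12\tau^2\,\#H\text{ for all }x\in yE\big\}
\]
has mean at least $\mean(S)-3\tau$.
\end{enumerate}
\end{lemma}

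\begin{proof}
\textbf{Step 1.} \emph{(Construction.)} Choose a finite $F\ne\emptyset$ with $\#(\gamma F\triangle F)\le\frac14\tau^2\#F$ for $\gamma\in E$. Let $\mu$ be the law of $ab^{-1}$ for independent uniform $a,b\in F$, and let $\Sigma:=FF^{-1}$. For elements $\sigma_{st}\in\Sigma$, $1\le s<t\le n$, and $\sigma\in\Sigma$, let $M^\sigma$ be the strictly upper triangular matrix with entries $\one_{\{\sigma_{st}=\sigma\}}-\mu(\sigma)$. If the $\sigma_{st}$ are independent with law $\mu$, then $\EE\|M^\sigma\|^4\le\EE\tr\big((M^\sigma M^{\sigma*})^2\big)\le2n^3$. So we can fix them such that
\begin{equation}\label{eq:pseudo}
 \sum_{\sigma\in\Sigma}\|M^\sigma\|\le2\,\#\Sigma\cdot n^{3/4}.
\end{equation}

Next choose $g_1,\dots,g_n\in G$ successively. Let $W_t\subset\bar G$ consist of all products of at most $20$ elements of $\bar E\cup\bar\Sigma\cup\{\bar g_s^{\pm1}:s<t\}$. We require that
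\begin{equation}\label{eq:generic}
 \bar g_t\notin W_t\qquad\text{and}\qquad\bar g_t^{-1}W_t\,\bar g_t\cap W_t=\{e\}.
\end{equation}
This excludes finitely many points and finitely many cosets of centralizers of nontrivial elements. These centralizers have infinite index, and no group is a finite union of cosets of subgroups of infinite index \cite{Ne54}. So the choice is possible. Let $H$ consist of the elements $h_{st}:=\sigma_{st}g_sg_t^{-1}$ with $s<t$.

\smallskip
\textbf{Step 2.} \emph{(Proof of (i) and (ii).)} In this step we work in $\bar G$ and omit the bars. Suppose that $xh_{st}\gamma=x'h_{s't'}\gamma'$. If $t\ne t'$, then $g_{\max(t,t')}$ occurs exactly once in this equation, contrary to \eqref{eq:generic}. So $t=t'$, and $g_t^{-1}\gamma\gamma'^{-1}g_t\in W_t$ forces $\gamma=\gamma'$. Then $x\sigma_{st}g_s=x'\sigma_{s't}g_{s'}$, which similarly forces $s=s'$, and so $x=x'$. Likewise, $xh_{st}\gamma\ne e$. This proves (i).

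Consider the solutions $(s,t,s',t')$ of $z=h_{st}\gamma h_{s't'}^{-1}$, where $z\ne e$. Either of the pairs $(s,t)$ and $(s',t')$ determines the other. All solutions with $t\ne t'$ or $\gamma\ne e$ have the same value of $\max(t,t')$. Indeed, if we equate two of them with maxima $m'<m$, then $g_m$ occurs either exactly once, or only in a factor $g_m^{-1}\gamma g_m$ with $\gamma\ne e$, and both cases contradict \eqref{eq:generic}. Hence there are at most $2n$ such solutions. The remaining ones satisfy $z=\sigma_{st}g_sg_{s'}^{-1}\sigma_{s't}^{-1}$ with $s\ne s'$. By the same argument they share the value of $\max(s,s')$, so there are at most $2n$ of them as well.

Similarly, $z=h_{st}\gamma h_{s't'}$ has at most $2n$ solutions with $t\ne t'$. Two solutions with the same value of $t=t'$ give an equation $a_1g_t^{-1}\gamma a_1'=a_2g_t^{-1}\gamma a_2'$, where $a_i$ and $a_i'$ are of the form $\sigma_{st}g_s$. Then $g_t^{-1}(\gamma a_1'a_2'^{-1}\gamma^{-1})g_t=a_1^{-1}a_2$, and by \eqref{eq:generic} the two solutions coincide. So there are at most $n$ solutions with $t=t'$. This proves (ii).

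\smallskip
\textbf{Step 3.} \emph{(Proof of (iii).)} The operators $R_g$ are unitary on the Hilbert space $L^2(\mean)$ obtained from $\ell^\infty(G)$ and the form $\mean(f_1\overline{f_2})$. Let
\[
 V_1:=\binom n2^{-1}\sum_{s<t}R_{g_s}R_{g_t}^*,\qquad V_2:=\sum_\sigma\mu(\sigma)R_\sigma,\qquad V_H:=\frac1{\#H}\sum_{h\in H}R_h .
\]
For $B\subset G$, we have $\|\sum_sR_{g_s}^*\one_B\|^2\ge n^2\mean(B)^2$, and similarly for the sum over $F$. Expanding the squares gives
\[
 \langle V_1\one_B,\one_B\rangle\ge\mean(B)\,\frac{n\,\mean(B)-1}{n-1},\qquad\langle V_2\one_B,\one_B\rangle\ge\mean(B)^2 .
\]
For $B_1:=\{y\in S:V_1\one_S(y)<\tau\}$ we have $\langle V_1\one_{B_1},\one_{B_1}\rangle\le\tau\mean(B_1)$, so $\mean(B_1)\le\tau+1/n$. With $S_1:=S\setminus B_1$, the set $B_2:=\{y\in S_1:V_2\one_{S_1}(y)<\tau\}$ likewise satisfies $\mean(B_2)\le\tau$. If $y\in S_1\setminus B_2$, then $V_2V_1\one_S(y)\ge\tau^2$, and by the choice of $F$ we get $V_2V_1\one_S\ge\frac34\tau^2$ on $yE$. Finally,
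\[
 V_H-V_2V_1=\binom n2^{-1}\sum_\sigma R_\sigma\sum_{s,t}M^\sigma_{st}R_{g_s}R_{g_t}^* ,
\]
and the inner sum has norm at most $n\|M^\sigma\|$. So $\|V_H-V_2V_1\|=O(n^{-1/4})$ by \eqref{eq:pseudo}. By Chebyshev's inequality, the set of all $y$ for which $|(V_H-V_2V_1)\one_S|>\frac14\tau^2$ somewhere on $yE$ has mean $O(n^{-1/2})$, uniformly in $S$ and $\mean$. This proves (iii) for large $n$.
\end{proof}

\subsection{Amplifying approximate null vectors}

Let $N\in\CD_1$ be an orthogonal projection on $\ell^2(G)$. We say that $N$ has \emph{property $P(\theta,b)$} if there are a finite set $E_0$ and $C\ge1$ with the following property. For every mean $\mean$ and every $S\subset G$, there is $S'\subset S$ with $\mean(S')\ge\mean(S)-b$ such that each $y\in S'$ admits a function $f_y$ with
\begin{equation}\label{eq:null}
 \operatorname{supp}f_y\subset S\cap yE_0,\qquad f_y\one_{yG_0}=\delta_y,\qquad\|f_y\|_*\le C,\qquad\|Nf_y\|_*\le\theta .
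\end{equation}
The next lemma rotates $N$ so that the error $Nf_y$ can be cancelled by approximate null vectors located far away.

\begin{lemma}\label{lem:amplify}
Suppose that $N$ has property $P(\theta,b)$, and let $\tau\in(0,1)$ and $t,\eta>0$. There is a skew-adjoint $\Xi$ with $\|\Xi\|_{\CD_1}\le2t$ and $\sup_x\|\Xi\delta_x\|_2\le\eta$ such that $e^{-\Xi}Ne^{\Xi}$ has property $P(\theta',b+3\tau)$, where
\[
 \theta'=\theta^2\Big(1+\frac2{t\tau^2}\Big)+\eta .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in(0,1)$. Choose $N'$ with a finitely supported envelope and $\|N-N'\|_{\CD_1}\le\zeta$. There is a finite symmetric set $E\ni e$ such that, for every $f_y$ as in \eqref{eq:null}, both $f_y$ and $\rho_y:=N'f_y$ are supported in $yE$. Note that $\|\rho_y\|_*\le\theta_1:=\theta+C\zeta$. Take $H$ from Lemma~\ref{lem:switch}, and let
\[
 \Xi:=\frac t{\#H}\sum_{h\in H}(R_h-R_h^{-1}).
\]
The bounds on $\Xi$ hold for large $n$. Below, $o(1)$ denotes a function whose norm $\|\cdot\|_*$ tends to zero as $n\to\infty$ for fixed $\zeta$, uniformly in $\mean$, $S$ and $y$. The constants in $O(\zeta)$ depend only on $N,C,\theta,t,\tau$.

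\smallskip
\textbf{Step 1.} \emph{(The action of $\Xi$.)} The elements of $H$ lie in different cosets of $G_0$. Hence,
\begin{equation}\label{eq:spread}
 \|\Xi\psi\|_*\le2t\,\frac{\#E}{\#H}\,\|\psi\|_*\qquad\text{if }\operatorname{supp}\psi\subset yEG_0 .
\end{equation}
Next consider $\psi=\sum_{x\in yE}\sum_{h\in H}a_{x,h}\psi_{x,h}$, where $\psi_{x,h}$ is supported in $xhE$, $\|\psi_{x,h}\|_*\le C'$, and $|a_{x,h}|\le a(x)$. By Lemma~\ref{lem:switch}(i), only one pair $(\bar x,h)$ contributes to any given coset. Thus
\begin{equation}\label{eq:disjoint}
 \|\psi\|_*\le C'\|a\|_* .
\end{equation}
For the same reason, $(\#H)^{-1}\sum_hR_h\psi$ agrees on $yEG_0$ with
\[
 \psi^\flat(z):=\frac1{\#H}\sum_{h\in H}\ \sum_{x\in yE\cap zG_0}a_{x,h}\,\psi_{x,h}(zh),
\]
which vanishes outside $yEG_0$. By Lemma~\ref{lem:switch}(ii), at most $4n(\#E)^2$ of the functions $R_h\psi$ are nonzero on any coset outside $yEG_0$, and at most $3n(\#E)^2$ of the functions $R_h^{-1}\psi$ are nonzero on any coset. If $C'\|a\|_*$ stays bounded, it follows that $\Xi\psi=t\psi^\flat+o(1)$. By \eqref{eq:spread}, $\Xi^2\psi=o(1)$, and therefore
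\begin{equation}\label{eq:exp}
 e^{\pm\Xi}\psi=\psi\pm t\psi^\flat+o(1).
\end{equation}

\smallskip
\textbf{Step 2.} \emph{(The new vectors.)} Given $\mean$ and $S$, take $S'$ from property $P(\theta,b)$, and put $p(x):=\#(xH\cap S')/\#H$. By Lemma~\ref{lem:switch}(iii), the set $S''$ of all $y\in S'$ with $p\ge\tau^2/2$ on $yE$ has mean at least $\mean(S)-b-3\tau$. For $y\in S''$, let
\[
 a_{x,h}:=-\frac{\rho_y(x)\,\one_{S'}(xh)}{t\,p(x)},\qquad\phi:=\sum_{x\in yE}\sum_{h\in H}a_{x,h}f_{xh},\qquad\tilde f_y:=f_y+\phi,
\]
where terms with $xh\notin S'$ are omitted. Then $N'\phi=\sum_{x,h}a_{x,h}\rho_{xh}$, and \eqref{eq:disjoint} gives
\[
 \|\phi\|_*\le\frac{2C\theta_1}{t\tau^2},\qquad\|N'\phi\|_*\le\frac{2\theta_1^2}{t\tau^2}.
\]
The function $\phi$ is supported in $S\cap yEHE$, which is disjoint from $yG_0$. So $\tilde f_y$ satisfies the first three conditions in \eqref{eq:null}, with a new $E_0$ and a new $C$.

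The average of $t\,a_{x,h}$ over $h$ is $-\rho_y(x)$, and that of $t|a_{x,h}|$ is $|\rho_y(x)|$. Also, $f_{xh}(zh)=\delta_{x,z}$ for $z\in xG_0$. Hence
\[
 t\phi^\flat=-\rho_y\qquad\text{and}\qquad\|t(N'\phi)^\flat\|_*\le\theta_1^2 .
\]
By \eqref{eq:spread} and \eqref{eq:exp}, $e^\Xi\tilde f_y=f_y-\rho_y+\phi+o(1)$. Since $N^2=N$, we have $N(f_y-\rho_y)=O(\zeta)$, and thus $Ne^\Xi\tilde f_y=N'\phi+O(\zeta)+o(1)$. Using \eqref{eq:exp} once more,
\[
 e^{-\Xi}Ne^\Xi\tilde f_y=N'\phi-t(N'\phi)^\flat+O(\zeta)+o(1).
\]
If we choose first $\zeta$ small and then $n$ large, the right side has norm at most $\theta'$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:counter} and Corollary~\ref{cor:dichotomy}}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix an integer $r\ge3/\beta$ and a set $T\subset G$ of $r^2$ elements in different cosets of $G_0$. Choose a maximal family of disjoint $r$-element subsets of left translates of $T$. By Lemma~\ref{lem:partition}(ii), the set of uncovered points has upper density at most $1/r$. Let $P_0\in\CD_1$ be the orthogonal projection onto the functions in $\ell^2(G)$ that are constant on each set of the family. Its diagonal equals $1/r$ at covered points and $1$ elsewhere. Taking $f_y=\delta_y$ shows that $N_0:=I-P_0$ has property $P(\theta_0,0)$, where $\theta_0:=1-1/r$.

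For $i\ge0$, let $\theta_{i+1}:=\theta_i^{3/2}$ and $\tau_i:=2^{-i}\beta/6$, and define $t_i$ by $1+2/(t_i\tau_i^2)=\theta_i^{-1/4}$. Since $\theta_i\to0$ doubly exponentially, $\sum_it_i<\infty$. Choose $0<\eta_i\le\theta_i^{3/2}-\theta_i^{7/4}$ with $\sum_i\eta_i\le1/(4r)$. Lemma~\ref{lem:amplify} inductively yields projections $N_{i+1}=e^{-\Xi_i}N_ie^{\Xi_i}$ with property $P(\theta_{i+1},3\sum_{j\le i}\tau_j)$, and hence with property $P(\theta_{i+1},\beta)$. As $\sum_i\|\Xi_i\|_{\CD_1}<\infty$, they converge in $\CD_1$ to an orthogonal projection $N$.

Let $\RK$ be the range of $P:=I-N$. Its reproducing kernel is the matrix $P$, so (LOC) holds. Condition (WUC) is automatic on a discrete group: take any strictly positive $\Theta'\in\ell^1(G)$, $\eta(e)=0$, and $\eta(g)=\Theta'(g^{-1})^{-1}+\Theta'(e)^{-1}$ for $g\ne e$. Since $\|e^{\Xi_i}\delta_x-\delta_x\|_2\le\eta_i$, the diagonals of $P$ and $P_0$ differ by at most $2\sum_i\eta_i\le1/(2r)$. So (BD) holds, and $D^+(\kappa)\le3/r\le\beta$.

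Suppose that $(k_\lambda)_{\lambda\in\Lambda}$ has a dual frame of $1$-molecules $(h_\lambda)_{\lambda\in\Lambda}$, and let $S:=G\setminus\Lambda$. If $f$ is finitely supported in $S$, then $Pf=-Nf$ on $\Lambda$. Therefore $f=Nf-\sum_\lambda(Nf)(\lambda)\,h_\lambda$, which implies
\begin{equation}\label{eq:below}
 \|f\|_*\lesssim\|Nf\|_* .
\end{equation}
If $D^+(S)>\beta$, then a weak-$*$ limit of averages over suitable sets $x_nF_n$ is a mean with $\mean(S)>\beta$. For each $i$, property $P(\theta_i,\beta)$ then provides a finitely supported $f$ on $S$ with $\|f\|_*\ge1$ and
\[
 \|Nf\|_*\le\big(\theta_i+\|N-N_i\|_{\CD_1}\big)\|f\|_* .
\]
This contradicts \eqref{eq:below} for large $i$. Hence $D^-(\Lambda)\ge1-D^+(S)\ge1-\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Necessity follows from Theorem~\ref{thm:counter}. Conversely, a discrete group without nontrivial ICC quotients is rigidly symmetric \cite[Lemma~4.1 and Theorem~C]{Jau26}. For an amenable rigidly symmetric group, $\CD_1$ is inverse-closed in $\mathcal B(\ell^2(G))$ \cite{FGL08}. Let $P$ be the projection onto $\RK$. Proposition~\ref{prop:select}, applied to $I-P$ as in Section~\ref{sec:frames}, gives a frame $(k_\lambda)_{\lambda\in\Lambda}$ with $D^+(\delta_\Lambda-\kappa)\le\eps$. The matrix $P\one_\Lambda P+I-P$ is then invertible in $\CD_1$, so the canonical dual frame consists of $1$-molecules.
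\end{proof}

\section{Examples}\label{sec:examples}

Let $\pi$ be a strongly continuous projective unitary representation of $G$, and suppose that $V_gf:=\langle f,\pi(\cdot)g\rangle$ defines an isometry into $L^2(G)$. Its range is a RKHS with $|k(x,y)|=|V_gg(y^{-1}x)|$ and $k(x,x)=\|g\|^2$. If $V_gg\in\W_v(G)$, then (LOC) holds for $v$, and so does (WUC), by \cite[Lemma~3.3]{RVV}. Dual molecules extend the frame expansions to coorbit spaces, as explained in \cite[Section~7.1]{RVV} and \cite{VV22}.

\subsection{Gabor frames}

\begin{corollary}\label{cor:gabor}
Let $g\in L^2(\R^d)$ be a unit vector with $|V_gg(z)|\lesssim e^{-a|z|}$. For all $0<b<a$ and $\eps>0$, there is a frame $(\pi(\lambda)g)_{\lambda\in\Lambda}$ with $D^+(\Lambda)\le1+\eps$ that has a dual frame $(f_\lambda)_{\lambda\in\Lambda}$ satisfying
\[
 |V_gf_\lambda(z)|\lesssim e^{-b|z-\lambda|}\qquad\text{for all } z\in\R^{2d},\ \lambda\in\Lambda .
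\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:subexp} with $w(z)=e^{b|z|}$ and $u(z)=e^{(a-b)|z|/2}$, and note that $w\Psi$ is bounded for $\Psi\in\W_w(\R^{2d})$.
\end{proof}

\subsection{A group of exponential growth}

Let $G=(\R^2\rtimes\R)\times\R$, where $t\in\R$ acts by $(x,\xi)\mapsto(e^tx,e^{-t}\xi)$. This solvable Lie group is unimodular and has exponential growth. With the usual translations $T_x$ and modulations $M_\xi$, and the dilations $D_tf=e^{-t/2}f(e^{-t}\cdot)$, the formula
\[
 \pi(x,\xi,t,s):=T_xM_\xi D_t\otimes T_tM_s
\]
defines a projective representation on $L^2(\R^2)$. Let $g(y)=2^{1/2}e^{-\pi|y|^2}$. Moyal's identity, applied first in $(x,\xi)$ and then in $(t,s)$, shows that $V_g$ is an isometry. Moreover,
\[
 |V_gg(x,\xi,t,s)|=(\cosh t)^{-1/2}\exp\Big(-\frac\pi2\Big(\frac{e^{-t}x^2+e^t\xi^2}{\cosh t}+t^2+s^2\Big)\Big).
\]
Since $\ell(x,\xi,t,s)\lesssim1+|t|+|s|+\log(1+|x|+|\xi|)$, this function is $O(e^{-a\ell})$ for every $a$. By Theorem~\ref{thm:exp}, for every admissible weight $w$ and every $\eps>0$, there is a frame $(\pi(\lambda)g)_{\lambda\in\Lambda}$ with $D^+(\Lambda)\le1+\eps$ and a dual frame of $w$-molecules.

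\appendix

\section{Postponed proofs}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
(i) Let $\psi\ge0$ be continuous, with compact support in $Q$ and integral one. The function $\Phi'(x):=\int M\Phi(xy)\psi(y)\,dy$ is continuous and majorizes $\Phi$. Cover $Q^2$ by finitely many sets $Qa_i$, and $Q^3$ by finitely many sets $b_jQ$. Then $M\Phi'(x)\le\sum_{i,j}M\Phi(a_ixb_j)$, and the claim follows since $w$ is submultiplicative.

(ii) Let $Q_0$ be a symmetric open unit neighborhood with $Q_0^2\subset Q$. Choose a maximal family of points $d_i\in DQ$ such that the sets $Q_0d_i$ are disjoint. There are at most $|QDQ|/|Q_0|$ such points, and $DQ\subset\bigcup_iQd_i$. Hence $M\Psi(x)\le\sum_iM\Phi(d_ix)$, and it remains to integrate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
By \eqref{eq:count} and the inclusion $(\partial_KF)Q\subset\partial_{KQ}F$,
\begin{equation}\label{eq:boundary}
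 \sup_{x\in G}\#(\Omega\cap x\,\partial_KF_n)=o(|F_n|).
\end{equation}

(i) Blocks contained in $xF_n$ contribute at most zero. For a suitable fixed $K$, the blocks that meet both $xF_n$ and its complement lie in $x\,\partial_KF_n$. Now use \eqref{eq:boundary}.

(ii) By unimodularity,
\[
 |F|\,\#(\Omega\cap xF_n)=\int_{xF_n\overline F^{-1}Q}\#(\Omega\cap xF_n\cap gF)\,dg\le\theta\,|F|\,|F_n\overline F^{-1}Q|,
\]
and $|F_n\overline F^{-1}Q|\le(1+o(1))|F_n|$.

(iii) We may assume that $K$ is a symmetric open unit neighborhood. Let $\gamma:=\theta/(1+D^+(\Omega))$. By \eqref{eq:boundary}, some $F=F_n$ satisfies $\#(\Omega\cap g(FK\setminus F))\le\gamma^2|F|$ for all $g$. There are only countably many sets of the form $\Omega\cap gF$; list them as $\Omega\cap g_jF$, $j\ge1$. Starting from $\Omega_0:=\Omega$, proceed as follows. If $\#(\Omega_{j-1}\cap g_jF)\ge\gamma|F|$, put
\[
 P_j:=\Omega_{j-1}\cap g_jF,\qquad D_j:=\Omega_{j-1}\cap g_j(FK\setminus F).
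\]
Otherwise, put $P_j=D_j=\emptyset$. In both cases, let $\Omega_j:=\Omega_{j-1}\setminus(P_j\cup D_j)$.

The blocks $P_j$ have the required separation. Since $\#D_j\le\gamma\,\#P_j$, part (i), applied to the blocks $P_j\cup D_j$, gives $D^+(\bigcup_jD_j)\le\gamma D^+(\Omega)$. Part (ii) gives $D^+(\bigcap_j\Omega_j)\le\gamma$. The two bounds add up to $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Molecules are uniformly bounded, so $|g_\lambda(y)h_\lambda(y)|\le\Phi(\lambda^{-1}y)$ for a symmetric $\Phi\in\W_1(G)$. Only pairs $(\lambda,y)$ with exactly one entry in $xF_n$ contribute to the difference. Let $K$ be a symmetric, open, relatively compact unit neighborhood. If such a pair satisfies $\lambda^{-1}y\in K$, then $\lambda\in x\,\partial_KF_n$. By \eqref{eq:boundary}, these pairs contribute $o(|F_n|)$. With $\Phi_K:=\Phi\one_{K^c}$, the other pairs contribute at most
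\[
 \#(\Lambda\cap xF_n)\int_G\Phi_K(y)\,dy+|F_n|\sup_{y\in G}\sum_{\lambda\in\Lambda}\Phi_K(y^{-1}\lambda)\lesssim|F_n|\,\|\Phi_K\|_{\W_1}.
\]
By dominated convergence, $\|\Phi_K\|_{\W_1}\to0$ as $K$ exhausts $G$.
\end{proof}

\end{document}
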